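\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\textup d}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\HH}{{\mathcal H}}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Stabilisation and controllability of the Burgers equation:
a linear proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shirikyan's theorem on the 1D viscous Burgers
equation with a localised control. It asserts that any trajectory can be
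approached exponentially fast and reached exactly in a time independent of the
data, while some targets stay out of reach however long the control acts. The
Hopf--Cole transformation turns all three claims into elementary properties of
positive solutions of a linear heat equation. No a priori estimate for the
nonlinear equation is needed, and the only result taken from control theory is
linear null controllability.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
We study the following problem on the interval $I=(0,1)$:
\begin{align}
\p_tu-\nu\p_x^2u+u\p_xu&=h(t,x)+\zeta(t,x),\label{burgers}\\
u(t,0)=u(t,1)&=0.\label{dirichlet}
\end{align}
The viscosity $\nu>0$ and the force~$h$ are given, and the control~$\zeta$ acts
only on a segment $[a,b]$, where $0<a<b<1$. When $h+\zeta$ is locally square
integrable, every $u_0\in L^2(I)$ gives rise to exactly one solution in the
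space~$\XX(\R_+)$ defined at the end of this section. Its value at time~$t$ is
written $\RR_t(u_0,h+\zeta)$.

Fursikov and Imanuvilov~\cite{FI95,FI96} showed that, in a prescribed time,
this problem is locally exactly controllable to trajectories but is not
approximately controllable. Shirikyan~\cite{Shi17} determined what happens when
the time is allowed to be large. His result is the theorem below, which he
proved for $h\in (H_{\mathrm{ul}}^1\cap L^\infty)(\R_+\times I)$. We need a
weaker assumption on~$h$.

\begin{mtheorem}
Let $h\in L^\infty(\R_+,L^2(I))$.
\begin{itemize}
\item[\bf(a)]
There is a time $T>0$ with the following property: to every pair
$u_0,\hat u_0\in L^2(I)$ there corresponds a control
$\zeta\in L^2([0,T]\times I)$, supported in $[0,T]\times[a,b]$, such that
\begin{equation}\label{exact}
\RR_T(u_0,h+\zeta)=\RR_T(\hat u_0,h).
\end{equation}
\item[\bf(b)]
Given $T_0>0$ and $R>0$, there is $\hat u\in L^2(I)$ such that
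\begin{equation}\label{far}
\|\RR_T(u_0,h+\zeta)-\hat u\|\ge R
\end{equation}
for all $T\ge T_0$, all $u_0\in L^2(I)$, and all
$\zeta\in L^2_{\mathrm{loc}}(\R_+,L^2(I))$ supported in $\R_+\times[a,b]$.
\end{itemize}
\end{mtheorem}

The central result of~\cite{Shi17}, from which~(a) is derived there, is global
exponential stabilisation in~$H^1$. We obtain it too, in a stronger form, as
Theorem~\ref{t-stab}. The original proof combines nonlinear barriers, $H^2$
estimates, $L^1$~contraction, the Krylov--Safonov inequality, and a control
built from a dichotomy. It is known that no control is needed at this stage.
Exponential stability of the free flow was proved by Hill and
S\"uli~\cite{HS95} for time-independent forces and by Kalita and
Zgliczy\'nski~\cite{KZ20} for time-dependent ones. Djurdjevac and
Rosati~\cite{DR22} gave an elementary proof in the $L^1$ norm, using barriers
and an estimate for the loss of mass through the boundary. The shortest route
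to the Main Theorem that we know from the literature starts from such a result.
One then passes from~$L^1$ to~$H^1$ by nonlinear regularity estimates, applies
the local theorem of Fursikov and Imanuvilov to get~(a), and constructs one more
barrier to get~(b).

None of these nonlinear steps is needed here. After the Hopf--Cole
transformation~\cite{Hop50,Col51}, we deal with a heat equation with a bounded
potential and the \emph{Neumann} boundary condition. Its positive solutions
satisfy the inequality
$$
\|\psi(t)\|_{H^2}\le K\min_x\psi(t,x),\quad t\ge1,
$$
which follows from Duhamel's formula. This one inequality gives the bounds that
are uniform in the initial data, the exponential convergence, and the
regularity. Assertion~(a) then follows by adding a small null-controlled
solution of the same linear equation, with no fixed point argument.
Assertion~(b) follows from a linear differential inequality for the ratio of two
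moments of~$\psi$. Apart from textbook facts on the heat equation, the only
result we quote is its null controllability (Proposition~\ref{p-null}). Unlike
the methods of~\cite{Shi17,DR22}, ours is tied to the quadratic flux.

Several of the ideas are borrowed. Deducing stability of the forced Burgers
equation from positivity of the linearising equation is due to
Sinai~\cite{Sin91}, who treated the periodic case. Rosati~\cite{Ros22} did this
for the KPZ equation by means of Birkhoff's contraction theorem~\cite{Bir57};
see~\cite{GK24} for a survey, with references on the Neumann case. In
Section~\ref{s-contraction} we obtain that contraction by the familiar passage
from a Harnack inequality to decay of oscillation (cf.~\cite{Mos64}). The
Hopf--Cole transformation was applied to control problems
in~\cite{Cor07,Mar14}, among others. Waiting until a null control is small
enough to preserve positivity is a known device in constrained
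control~\cite{PZ18}. What this paper contributes is the reduction of the entire
theorem to one linear equation, together with the resulting proofs of~(a)
and~(b).

Section~\ref{s-stab} states the stability theorem and reduces it to three
auxiliary results. Section~\ref{s-prelim} recalls what we use about the heat
equation. The auxiliary results and the Main Theorem are proved in
Section~\ref{s-proofs}.

\subsubsection*{Notation}
The norms of $L^2$ and $H^s=H^s(I)$ are $\|\cdot\|$ and~$\|\cdot\|_s$, and
$H_N^2$ consists of the functions in~$H^2$ whose derivative vanishes at~$0$
and~$1$. For a compact interval~$J$, we put
$$
\XX(J)=L^2(J,H_0^1)\cap W^{1,2}(J,H^{-1}),\qquad
\YY(J)=L^2(J,H_N^2)\cap W^{1,2}(J,L^2).
$$
For $J=\R_+$, these conditions are imposed locally in time. Recall that
$\XX(J)\subset C(J,L^2)$ and $\YY(J)\subset C(J,H^1)$, and that~$H^1$ is an
algebra embedded in~$C(\bar I)$. Maxima and minima of functions are taken over
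$x\in\bar I$, and \emph{positive} means positive at every point, including the
boundary. We set
$$
\mu=(2\nu)^{-1}\|h\|_{L^\infty(\R_+,L^2)}.
$$
The letters $C$, $C_i$, $c$ denote positive numbers that depend only on~$\nu$
and~$\mu$ and, in statements about controls, on the control region.

\section{Exponential stability of trajectories}
\label{s-stab}
From now on, we assume that $h\in L^\infty(\R_+,L^2)$.

\begin{theorem}\label{t-stab}
There are $C,\gamma>0$, depending only on~$\nu$ and~$\mu$, such that, for all
$u_0,\hat u_0\in L^2(I)$,
\begin{equation}\label{stab}
\|\RR_t(u_0,h)-\RR_t(\hat u_0,h)\|_1
\le Ce^{-\gamma t}\min\bigl(\|u_0-\hat u_0\|_{L^1},1\bigr),\quad t\ge1.
\end{equation}
\end{theorem}

The stabilisation theorem of~\cite{Shi17} asks for a piecewise continuous
control $\zeta:\R_+\to H^1$, supported in $\R_+\times[a,b]$, such that
$$
\|\RR_t(u_0,h+\zeta)-\RR_t(\hat u_0,h)\|_1+\|\zeta(t)\|_1
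\le Ce^{-\gamma t}\min\bigl(\|u_0-\hat u_0\|_{L^1}^{2/5},1\bigr),\quad t\ge1.
$$
Since $\min(d,1)\le\min(d^{2/5},1)$ for $d\ge0$, inequality~\eqref{stab} shows
that $\zeta\equiv0$ will do. The proof of Theorem~\ref{t-stab} has four steps.
The results stated in the first three are established in
Sections~\ref{s-HC}--\ref{s-contraction}.

\subsubsection*{Step~1: Reduction to a linear equation}
For a positive function $\psi\in H^1$, let $\HH(\psi)=-2\nu\,\p_x\psi/\psi$.
Multiplying~$\psi$ by a positive constant does not change~$\HH(\psi)$.

\begin{lemma}\label{l-HC}
Let $J$ be a compact interval or~$\R_+$, and let
$Q\in L^2_{\mathrm{loc}}(J,H^1)$. A function~$u$ belongs to~$\XX(J)$ and solves
\begin{equation}\label{burgersQ}
\p_tu-\nu\p_x^2u+u\p_xu=-2\nu\,\p_xQ
\end{equation}
if and only if $u(t)=\HH(\psi(t))$ for $t\in J$, where $\psi\in\YY(J)$ is a
positive solution of
\begin{equation}\label{heatQ}
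\p_t\psi-\nu\p_x^2\psi=Q\psi.
\end{equation}
\end{lemma}

The uncontrolled equation thus corresponds to $L\psi=0$, where
$$
L=\p_t-\nu\p_x^2-V,\qquad V(t,x)=-\frac1{2\nu}\int_0^xh(t,y)\,\dd y.
$$
All we shall use about the potential is that $|V|\le\mu$ and
$\|\p_xV(t)\|\le\mu$ almost everywhere. In particular, no constant below depends
on the origin of time.

\subsubsection*{Step~2: Main auxiliary result}
\begin{proposition}\label{p-harnack}
There is $K>1$, depending only on~$\nu$ and~$\mu$, such that, for $t\ge1$, every
non-negative solution $\varphi\in\YY([t-1,t])$ of $L\varphi=0$ satisfies
\begin{equation}\label{harnack}
\max\varphi(t)+\|\varphi(t)\|_2\le K\min\varphi(t).
\end{equation}
\end{proposition}

\subsubsection*{Step~3: Convergence of normalised solutions}
Given positive solutions $\psi,\hat\psi\in\YY(\R_+)$ of $L\psi=0$, we set
$$
m(t)=\min\frac{\psi(t)}{\hat\psi(t)},\qquad
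M(t)=\max\frac{\psi(t)}{\hat\psi(t)},\qquad
D(t)=\frac{M(t)}{m(t)}-1.
$$
The quantity~$D$ is unchanged when~$\psi$ or~$\hat\psi$ is multiplied by a
positive constant.

\begin{proposition}\label{p-conv}
There are $C_1,\gamma>0$, depending only on~$\nu$ and~$\mu$, such that
\begin{equation}\label{conv}
\biggl\|\frac{\psi(t)}{\min\psi(t)}
-\frac{\hat\psi(t)}{\min\hat\psi(t)}\biggr\|_2
\le C_1e^{-\gamma t}\min\bigl(D(0),1\bigr),\quad t\ge1.
\end{equation}
\end{proposition}

\subsubsection*{Step~4: Return to the Burgers equation}
By Lemma~\ref{l-HC}, we can write $\RR_t(u_0,h)=\HH(\psi(t))$ and
$\RR_t(\hat u_0,h)=\HH(\hat\psi(t))$ with~$\psi$ and~$\hat\psi$ as in Step~3.
By~\eqref{harnack}, the two normalised functions in~\eqref{conv} lie in the set
$B=\{f\in H^2: f\ge1,\ \|f\|_2\le K\}$. The map $\HH:B\to H^1$ is Lipschitz
continuous, because $H^1$ is an algebra, $\|1/f\|_1\le C$ for $f\in B$, and
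$$
\frac{f'}{f}-\frac{g'}{g}=\frac{(f-g)'}{f}-\frac{(f-g)\,g'}{fg}.
$$
Hence the left-hand side of~\eqref{stab} is at most
$Ce^{-\gamma t}\min(D(0),1)$. At $t=0$, the derivative of
$\log(\psi/\hat\psi)$ equals $(\hat u_0-u_0)/2\nu$, so that
$$
D(0)\le\exp\bigl(\|u_0-\hat u_0\|_{L^1}/2\nu\bigr)-1.
$$
Therefore $\min(D(0),1)\le C\min(\|u_0-\hat u_0\|_{L^1},1)$, which
proves~\eqref{stab}.

\section{Preliminaries on the heat equation}
\label{s-prelim}
Throughout this section, $J=[s,s+1]$ with $s\ge0$.

\subsection{Maximum principle and smoothing}
The following facts are classical. For $\varphi_0\in H^1$ and
$g\in L^2(J\times I)$, the problem $L\varphi=g$, $\varphi(s)=\varphi_0$ has a
unique solution in~$\YY(J)$, and
\begin{equation}\label{energy}
\|\varphi\|_{L^\infty(J\times I)}\le C\bigl(\|\varphi_0\|_1+\|g\|\bigr).
\end{equation}
If $\varphi_0\ge0$ and $g\ge0$, then $\varphi\ge0$. Indeed, multiplying the
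equation by the negative part~$\varphi^-$ gives
$\frac{\dd}{\dd t}\|\varphi^-\|^2\le2\mu\|\varphi^-\|^2$. We refer to this
property as the maximum principle.

Let $P_t$ be the semigroup generated by~$\nu\p_x^2$ with the Neumann condition.
It preserves positivity, constants, and the integral over~$I$. Its kernel is
$\sum_{n\in\Z}\bigl(\Gamma_t(x-y+2n)+\Gamma_t(x+y+2n)\bigr)$, where
$\Gamma_t(x)=(4\pi\nu t)^{-1/2}e^{-x^2/4\nu t}$. Keeping only the term
$\Gamma_1(x-y)$, we get
\begin{equation}\label{lower}
\min P_1f\ge c\,\|f\|_{L^1}\quad\mbox{for $f\ge0$}.
\end{equation}
Expansion in the eigenfunctions $\cos\pi nx$ shows that
\begin{equation}\label{smooth}
\|P_tf\|_1\le Ct^{-3/4}\|f\|_{L^1},\qquad
\|P_tf\|_2\le Ct^{-1/2}\|f\|_1,\qquad 0<t\le1,
\end{equation}
since the numbers $(1+n^2)e^{-2\nu\pi^2n^2t}$, $n\ge0$, have sum
$O(t^{-3/2})$ and supremum $O(t^{-1})$.

Finally, $L(e^{\pm\mu t}P_tf)=(\pm\mu-V)e^{\pm\mu t}P_tf$ has the sign~$\pm$
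when $f\ge0$. By the maximum principle, a non-negative solution
$\varphi\in\YY(J)$ of $L\varphi=0$ therefore satisfies
\begin{equation}\label{sandwich}
e^{-\mu t}P_t\varphi(s)\le\varphi(s+t)\le e^{\mu t}P_t\varphi(s),
\quad 0\le t\le1.
\end{equation}

\subsection{Null controllability}
The next result goes back to~\cite{FI96}. In the form stated here it is a
special case of the null controllability theorem of~\cite{FGGP06} (take the
drift and the boundary coefficient equal to zero, and rescale time).

\begin{proposition}\label{p-null}
Let $\omega\subset I$ be a non-empty open interval and let $|V|\le\mu$. For any
$y_0\in L^2$, there is $f\in L^2(J\times I)$, vanishing outside
$J\times\omega$, such that the solution of the Neumann problem $Ly=f$,
$y(s)=y_0$ satisfies $y(s+1)=0$. Moreover, $\|f\|\le C\|y_0\|$, where~$C$
depends only on~$\nu$, $\mu$, and~$\omega$.
\end{proposition}

We need a control with one derivative in~$x$. It is obtained by a standard
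cut-off (cf.~\cite{BGP04}).

\begin{corollary}\label{c-null}
For any $y_0\in H^1$, there is $y\in\YY(J)$ such that $Ly$ belongs to
$L^2(J,H^1)$ and is supported in $J\times[a,b]$, and
$$
y(s)=y_0,\qquad y(s+1)=0,\qquad \|y\|_{L^\infty(J\times I)}\le C_2\|y_0\|_1.
$$
\end{corollary}

\begin{proof}
Take $\chi\in C_0^\infty(a,b)$ equal to~$1$ on an open interval~$\omega$.
Let~$y_1$ and~$f$ be the solution and the control in
Proposition~\ref{p-null}, and let~$y_2$ solve $Ly_2=0$, $y_2(s)=y_0$. The
function $z=(s+1-t)y_2-y_1\in\YY(J)$ vanishes at both ends of~$J$, and
$Lz=-y_2-f$. Set $y=y_1+\chi z$. As $\chi f=f$, we have
$$
Ly=-\chi y_2-2\nu\chi'\p_xz-\nu\chi''z,
$$
which has the required regularity and support. The bound for~$y$ follows
from~\eqref{energy} applied to~$y_1$ and~$y_2$.
\end{proof}

\section{Proof of the main results}
\label{s-proofs}

\subsection{Reduction to a linear equation}
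\label{s-HC}
We prove Lemma~\ref{l-HC}. Locally in time, elements of~$\XX(J)$ belong to
$L^\infty(J,L^2)\cap L^2(J,L^\infty)$ and hence to $L^4(J\times I)$. This
applies to $\p_xU$ for any $U\in\YY(J)$. By the chain rule, the formula
$\psi=e^{-U/2\nu}$ therefore defines a bijection between~$\YY(J)$ and the set of
its positive elements. Under this bijection, $\HH(\psi)=\p_xU$, and
\eqref{heatQ} becomes
\begin{equation}\label{HJ}
\p_tU-\nu\p_x^2U+\tfrac12(\p_xU)^2=-2\nu Q.
\end{equation}
If $U\in\YY(J)$ solves~\eqref{HJ}, then $u=\p_xU\in\XX(J)$
solves~\eqref{burgersQ}. Conversely, given a solution $u\in\XX(J)$
of~\eqref{burgersQ}, let~$s$ be the left end of~$J$ and put
$$
U(t,x)=\int_0^xu(s,y)\,\dd y
+\int_s^t\bigl(\nu\p_xu-\tfrac12u^2-2\nu Q\bigr)(r,x)\,\dd r.
$$
The second integrand lies in $L^2_{\mathrm{loc}}(J,L^2)$, and its
$x$-derivative is~$\p_tu$. Hence $\p_xU=u$, so that~$U$ belongs to~$\YY(J)$ and
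solves~\eqref{HJ}. \qed

\subsection{Proof of the main auxiliary result}
We prove Proposition~\ref{p-harnack}. We may assume that the time interval
is~$[0,1]$. Let $A=\|\varphi(0)\|_{L^1}$. By~\eqref{sandwich}
and~\eqref{lower},
$$
\min\varphi(1)\ge ce^{-\mu}A,\qquad
\|\varphi(t)\|_{L^1}\le e^\mu A\quad\mbox{for $0\le t\le1$}.
$$
It therefore suffices to show that $\|\varphi(1)\|_2\le CA$. We use Duhamel's
formula
$$
\varphi(t)=P_t\varphi(0)+\int_0^tP_{t-r}\bigl(V(r)\varphi(r)\bigr)\,\dd r
$$
twice. Since $|V|\le\mu$, the first inequality in~\eqref{smooth} gives
$$
\|\varphi(t)\|_1\le CA\Bigl(t^{-3/4}+\int_0^t(t-r)^{-3/4}\,\dd r\Bigr)
\le CA\,t^{-3/4},\quad 0<t\le1.
$$
As $V(r)$ is bounded in the algebra~$H^1$, the same bound holds
for~$V\varphi$. The second inequality in~\eqref{smooth} now gives
$$
\|\varphi(1)\|_2\le C\|P_{1/2}\varphi(0)\|_1
+CA\int_0^1(1-r)^{-1/2}r^{-3/4}\,\dd r\le CA.
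$$
This proves~\eqref{harnack}. \qed

\subsection{Convergence of normalised solutions}
\label{s-contraction}
We prove Proposition~\ref{p-conv}. The maximum principle, applied on
$[s,\infty)$ to $\psi-m(s)\hat\psi$ and $M(s)\hat\psi-\psi$, shows that~$m$ is
non-decreasing and~$M$ is non-increasing. Thus~$D$ is non-increasing. For a
given $t\ge1$, we abbreviate $m_0=m(t-1)$, $M_0=M(t-1)$ and consider the
solution $\varphi=\psi-m_0\hat\psi$, which satisfies
\begin{equation}\label{phi}
0\le\varphi\le(M_0-m_0)\hat\psi\quad\mbox{on $[t-1,t]\times I$}.
\end{equation}

\smallskip
{\it Step~1: Decay of~$D$.}
Applying~\eqref{harnack} to~$\varphi$ and~$\hat\psi$, we get
$$
M(t)-m_0\le\frac{\max\varphi(t)}{\min\hat\psi(t)}
\le K^2\,\frac{\min\varphi(t)}{\max\hat\psi(t)}\le K^2\bigl(m(t)-m_0\bigr).
$$
With $q=1-K^{-2}$, it follows that
$$
M(t)-m(t)\le q\bigl(M(t)-m_0\bigr)\le q(M_0-m_0).
$$
Dividing by $m(t)\ge m_0$, we find that $D(t)\le qD(t-1)$. The same argument
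with~$\psi$ in place of~$\varphi$ gives $M(1)\le K^2m(1)$, so that
$D(1)\le\min(D(0),K^2)$. Consequently,
\begin{equation}\label{decay}
\min\bigl(D(t-1),1\bigr)\le K^2q^{t-3}\min\bigl(D(0),1\bigr),\quad t\ge1.
\end{equation}
(For $t\le2$ this follows from monotonicity, and for $t\ge2$ from
$D(t-1)\le q^{t-3}D(1)$.)

\smallskip
{\it Step~2: The $H^2$ norm.}
Multiply~$\psi$ and~$\hat\psi$ by constants so that
$\min\psi(t)=\min\hat\psi(t)=1$. Taking minima in
$m_0\hat\psi(t)\le\psi(t)\le M_0\hat\psi(t)$, we see that $m_0\le1\le M_0$,
while~\eqref{phi} gives $\min\varphi(t)\le M_0-m_0$. By~\eqref{harnack},
$$
\|\psi(t)-\hat\psi(t)\|_2\le\|\varphi(t)\|_2+(1-m_0)\|\hat\psi(t)\|_2
\le2K(M_0-m_0)\le2KD(t-1).
$$
By~\eqref{harnack} again, the left-hand side is also at most~$2K$. Together
with~\eqref{decay}, this proves~\eqref{conv} with $\gamma=-\log q$. \qed

\subsection{Exact controllability to trajectories}
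We prove assertion~(a) of the Main Theorem. Choose $\tau\ge1$ so that
$$
C_1C_2e^{-\gamma\tau}\le\tfrac12e^{-\mu},
$$
and put $T=\tau+1$, $J=[\tau,T]$. These choices do not depend on~$u_0$
and~$\hat u_0$.

Let $\psi$ and~$\hat\psi$ be positive solutions of $L\psi=0$ corresponding to
the uncontrolled trajectories issued from~$u_0$ and~$\hat u_0$, normalised by
$\min\psi(\tau)=\min\hat\psi(\tau)=1$. Let~$y$ be the function given by
Corollary~\ref{c-null} for $y_0=\psi(\tau)-\hat\psi(\tau)$. On $J\times\bar I$,
we have $|y|\le\frac12e^{-\mu}$ by~\eqref{conv} and $\hat\psi\ge e^{-\mu}$
by~\eqref{sandwich}. Hence $\tilde\psi=\hat\psi+y\in\YY(J)$ is positive, and
$$
\tilde\psi(\tau)=\psi(\tau),\qquad \tilde\psi(T)=\hat\psi(T).
$$
Moreover, $\tilde\psi$ solves~\eqref{heatQ} with $Q=V+(Ly)/\tilde\psi$, and
$Q\in L^2(J,H^1)$ because $1/\tilde\psi\in C(J,H^1)$. Define
$$
\zeta=0\quad\mbox{on $[0,\tau)$},\qquad
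\zeta=-2\nu\,\p_x\bigl((Ly)/\tilde\psi\bigr)\quad\mbox{on $J$}.
$$
This function is square integrable and is supported in $[0,T]\times[a,b]$, and
$-2\nu\p_xQ=h+\zeta$ on~$J$. By Lemma~\ref{l-HC}, $\HH(\tilde\psi)$
solves~\eqref{burgers}, \eqref{dirichlet} on~$J$. It equals $\RR_\tau(u_0,h)$ at
time~$\tau$ and $\RR_T(\hat u_0,h)$ at time~$T$, which
proves~\eqref{exact}. \qed

\subsection{Absence of global approximate controllability}
We prove assertion~(b), taking for~$\hat u$ a large constant. Let~$u_0$
and~$\zeta$ be arbitrary. Lemma~\ref{l-HC} with
$Q=-(2\nu)^{-1}\int_0^x(h+\zeta)\,\dd y$ gives
$\RR_t(u_0,h+\zeta)=\HH(\psi(t))$, where $\psi\in\YY(\R_+)$ is positive. Since
$Q=V$ for $x\le a$, we have $L\psi=0$ on $\R_+\times(0,a)$, whatever the
control. We show that this prevents~$\psi$ from concentrating at $x=0$.

\smallskip
{\it Step~1: Two moments.}
Fix $\ell\in(0,a]$ so small that the numbers $k=\pi/(2\ell)$ and
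$\lambda=\nu k^2$ satisfy $\lambda\ge2\mu$. Set $w(x)=\cos kx$ and
$$
p_j(t)=\int_0^\ell\psi(t,x)\,w(x)^j\,\dd x>0,\quad j=1,3.
$$
We have $w''=-k^2w$ and $(w^3)''=k^2(6w-9w^3)$. Integrating by parts twice and
using $\p_x\psi(t,0)=0$, we obtain, for almost every~$t$,
\begin{align*}
\dot p_1&=-\lambda p_1+\nu k\,\psi(t,\ell)+\int_0^\ell V\psi w\,\dd x
\ge-(\lambda+\mu)p_1,\\
\dot p_3&=\lambda(6p_1-9p_3)+\int_0^\ell V\psi w^3\,\dd x
\le6\lambda p_1-(9\lambda-\mu)p_3.
\end{align*}
The ratio $\sigma=p_3/p_1\in(0,1]$ is locally absolutely continuous, and
$$
\dot\sigma\le6\lambda-(8\lambda-2\mu)\sigma\le\lambda(6-7\sigma).
$$
Hence $\sigma(T)\le\frac67+\frac17e^{-7\lambda T}$, so that
\begin{equation}\label{gap}
1-\sigma(T)\ge\delta:=\tfrac17\bigl(1-e^{-7\lambda T_0}\bigr)
\quad\mbox{for $T\ge T_0$}.
\end{equation}

\smallskip
{\it Step~2: Choice of the target.}
Let $\hat u\equiv N>0$, and suppose that~\eqref{far} fails for some $T\ge T_0$.
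Integrating $\HH(\psi(T))-N$ from~$0$ to~$x$, we get
$$
\bigl|2\nu\log\bigl(\psi(T,x)/\psi(T,0)\bigr)+Nx\bigr|\le R,\quad x\in\bar I.
$$
Combined with~\eqref{gap}, this gives
$$
\delta\le\frac{\int_0^\ell\psi(T,x)\cos kx\,\sin^2kx\,\dd x}
{\int_0^\ell\psi(T,x)\cos kx\,\dd x}
\le e^{R/\nu}\,
\frac{\int_0^\ell e^{-Nx/2\nu}k^2x^2\,\dd x}
{\int_0^\ell e^{-Nx/2\nu}\cos kx\,\dd x}.
$$
The right-hand side does not involve~$u_0$, $\zeta$, or~$T$. As $N\to\infty$,
its numerator is $O(N^{-3})$ and its denominator is equivalent to~$2\nu/N$. We
thus reach a contradiction once~$N$ exceeds a number depending only on~$\nu$,
$\mu$, $a$, $T_0$, and~$R$. This completes the proof of the Main Theorem. \qed

\end{document}
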